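\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{df}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\proof}{\noindent{\it Proof:\ }}
\newcommand{\qed}{\hfill\rule{6pt}{6pt}\medskip}
\newcommand{\BR}{{\mathbb R^d}}
\newcommand{\LR}{L^2(\BR)}
\newcommand{\ms}[1]{\mathscr{#1}}
\newcommand{\hf}{H_{\rm f}}
\newcommand{\pf}{P_{\rm f}}
\newcommand{\vp}{\hat\varphi}
\newcommand{\rel}{V_{\rm rel}}
\newcommand{\conf}{V_{\rm conf}}
\newcommand{\lip}{V_{\rm lip}}
\newcommand{\Hfin}{\ms H_{\rm fin}}
\newcommand{\Ffin}{\ms F_{\rm fin}}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{{\rm d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\sc A short proof of the self-adjointness of the semi-relativistic Pauli-Fierz Hamiltonian}
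\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hidaka and Hiroshima proved that the Hamiltonian
$$H=\sqrt{(p-A)^2+M^2}+V+\hf,\qquad M\geq0,$$
is self-adjoint on $D(|p|)\cap D(V)\cap D(\hf)$ at every coupling strength, for relatively bounded and for confining potentials $V$. We give a short and elementary proof. One commutator identity shows that $(p-A)^2$, up to a constant, is accretive with respect to the bounded weight $(1+V+\hf)^{-1}$ when $V$ is confining. Convexity transfers this property to the square root, and the Riesz lemma then yields self-adjointness. Neither functional integration nor an estimate of a commutator or difference of square roots is needed. The proof also gives the standard core, admits potentials of exponential growth, and applies at fixed total momentum.
\end{abstract}

\section{Introduction}
\subsection{Fundamental facts}
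The subject of this paper is the theorem of Hidaka and Hiroshima \cite[Theorem 1.9]{hh14} which determines the domain and a core of the spinless semi-relativistic Pauli-Fierz (SRPF) Hamiltonian. Its kinetic energy is a square root, and the work in the known proofs lies in estimating this nonlocal operator. We show that it is enough to compute with its square.

Let $d\geq3$, let $\ms F$ be the Boson Fock space over $\mathfrak h=\oplus^{d-1}\LR$, with vacuum $\Omega$, and put $\ms H=\LR\otimes\ms F=L^2(\BR;\ms F)$. Scalar products are linear in the second entry, and tensor factors equal to the identity are omitted. We write $p=-i\nabla_x$, $N=\dd\Gamma(1)$ and $\hf=\dd\Gamma(\omega)$. The dispersion relation $\omega$ and the cutoff function $\vp$, which includes the coupling constant, are always subject to the following condition.

\begin{assumption}\label{a1}
$\omega\geq0$ is measurable, and $\vp/\sqrt\omega,\ \sqrt\omega\vp\in\LR$.
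\end{assumption}
This is implied by \cite[Assumptions 1.1 and 1.2]{hh14}, and it implies $\vp\in\LR$.

For $g\in\mathfrak h$ let $a^\dagger(g)$ be the creation operator and $\phi(g)$ the self-adjoint closure of $(a^\dagger(g)+a^\dagger(g)^*)/\sqrt2$. We use three textbook facts; see \cite[Section X.7]{rs} and \cite[Lemma 1]{hh08}:
\begin{align}
\|\phi(g)(N+1)^{-1/2}\|^2&\leq2\|g\|^2,\label{F1}\\
\|\phi(g)(\hf+1)^{-1/2}\|^2&\leq2\left(\|g\|^2+\|g/\sqrt\omega\|^2\right),\label{F2}\\
[\hf,\phi(g)]&=-i\phi(i\omega g).\label{F3}
\end{align}
The last one holds on the finite-particle vectors in $D(\hf)$ if $g,\omega g\in\mathfrak h$.

Let $e^1(k),\dots,e^{d-1}(k)\in\BR$ be a measurable orthonormal basis of $k^\perp$. The quantized radiation field $A=(A_1,\dots,A_d)$ is
$$A_\mu=\int_\BR^\oplus A_\mu(x)\,\dd x,\qquad A_\mu(x)=\phi(g_{\mu,x}),\qquad
g_{\mu,x}=\bigoplus_{r=1}^{d-1}\frac{e^r_\mu(k)\vp(k)e^{-ik\cdot x}}{\sqrt{\omega(k)}}.$$
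We regard $p$ and $A$ as operators from $\ms H$ to $\oplus^d\ms H$. By \eqref{F1}, $p-A$ is defined on
$$\ms Q=D(|p|)\cap D(N^{1/2}).$$
Its components are symmetric, so it is closable. Let $\Pi$ be the closure of $(p-A)\lceil_{\ms Q}$, and for $M\geq0$ set
$$(p-A)^2=\Pi^*\Pi,\qquad T_M=\sqrt{\Pi^*\Pi+M^2}.$$
Thus $D(T_M)=D(\Pi)$, $\|\Pi\Psi\|\leq\|T_M\Psi\|$, and $T_M-T_m$ is bounded for all $M,m\geq0$.

In \cite{hh14}, $(p-A)^2$ is introduced as a closure from $D(p^2)\cap\bigcap_nD(N^n)\cap D(\hf)$. The next proposition shows that this gives the same operator. It is proved in Appendix \ref{appA} and is not used in Section \ref{sec2}.

\begin{prop}\label{same}
Let $\ms E$ be the space of finite-particle vectors in $D(p^2)\cap D(\hf)$. Then $\ms E$ is a core of $\Pi^*\Pi$, and $\Pi^*\Pi=p^2-2A\cdot p+A^2$ on $\ms E$.
\end{prop}

\subsection{Potential classes and definition of the Hamiltonian}
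\begin{df}
{\rm Let $V:\BR\to\mathbb R$ be measurable.\\
($\rel$) We write $V\in\rel$ if there are $0\leq a<1$ and $b\geq0$ with
\begin{equation}\label{rel}
\|Vf\|\leq a\||p|f\|+b\|f\|,\qquad f\in D(|p|).
\end{equation}
($\lip$) We write $V\in\lip$ if $V\geq0$ is locally Lipschitz and $|\nabla V|\leq C(1+V)$ a.e.\ for some constant $C$.}
\end{df}
Since $\sqrt{p^2+M^2}-|p|$ is bounded, $\rel$ is the class of the same name in \cite{hh14}. Expanding in an orthonormal basis of $\ms F$ and using Minkowski's inequality, we see that \eqref{rel} also holds for $\ms F$-valued $f$. The members of the confining class $\conf$ of \cite{hh14} are nonnegative and differentiable with bounded gradient, so $\conf\subset\lip$. From now on
\begin{equation}\label{V}
V=V_1+V_2,\qquad V_1\in\lip,\quad V_2\in\rel.
\end{equation}
Either summand may vanish, so every $V\in\rel\cup\conf$ is included.

The SRPF Hamiltonian $H$ is the operator associated with the sum $q$ of the quadratic forms of $T_M$, $V$ and $\hf$, on the dense domain
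$$Q(q)=D(T_M^{1/2})\cap D(|V|^{1/2})\cap D(\hf^{1/2}).$$
That is, $H\Psi=G$ means that $\Psi\in Q(q)$ and $q(\Phi,\Psi)=(\Phi,G)$ for all $\Phi\in Q(q)$. All we use of this definition is that $H$ is a symmetric extension of the operator sum $T_M+V+\hf$. Hence $H$ equals that sum as soon as the sum is self-adjoint.

\subsection{Main results}
Let $\Ffin$ be the span of $\Omega$ and the vectors $a^\dagger(h_1)\cdots a^\dagger(h_n)\Omega$ with $h_j\in\oplus^{d-1}C_{\rm c}^\infty(\BR)$. Let $\Hfin$ be the algebraic tensor product of $C_{\rm c}^\infty(\BR)$ and $\Ffin$, and put
$$\ms D=D(|p|)\cap D(V)\cap D(\hf).$$

Two conditions are used in \cite{hh14} without being listed there, and we state them explicitly. The first is $\omega\in L^2_{\rm loc}(\BR)$, which says exactly that $\Hfin\subset D(\hf)$. The second is
\begin{equation}\label{IR}
\vp/\omega\in\LR.
\end{equation}
It is the condition under which \eqref{F2} gives the bound
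\begin{equation}\label{Abound}
\|A\Psi\|\leq C\|(\hf+1)^{1/2}\Psi\|,
\end{equation}
on which the proof of \cite[Lemma 2.1]{hh14} rests.

\begin{theorem}\label{main}
Let $V$ be as in \eqref{V}, let $M\geq0$, and suppose \eqref{IR}. Then $H$ is self-adjoint with domain $\ms D$. If $\omega\in L^2_{\rm loc}(\BR)$, then $\Hfin$ is a core of $H$.
\end{theorem}

The statement about $\ms D$ is false if \eqref{IR} is simply left out. The following supplement, proved in Appendix \ref{appB}, shows this and gives the correct domain in general. The statement about the core is unaffected.

\begin{prop}\label{noIR}
Let $V$ be as in \eqref{V} and $M\geq0$, and do not suppose \eqref{IR}.
\begin{description}
\item[(1)] $H$ is self-adjoint with domain $D(\Pi)\cap D(V)\cap D(\hf)$. If $\omega\in L^2_{\rm loc}(\BR)$, then $\Hfin$ is a core of $H$.
\item[(2)] If $\omega(k)=|k|$ and $\ms D\subset D(H)$, then \eqref{IR} holds.
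\end{description}
\end{prop}
For example, the choice $d=3$, $\omega(k)=|k|$, $\vp(k)=|k|^{-1/2}1_{\{|k|\leq1\}}$ satisfies \cite[Assumptions 1.1 and 1.2]{hh14} and violates \eqref{IR}.

\subsection{Literature and organization}
For the non-relativistic Pauli-Fierz Hamiltonian at arbitrary coupling, self-adjointness on the free domain is due to Hiroshima \cite{hir02}. Hasler and Herbst \cite{hh08} found an operator-theoretic proof, in which the commutator of $A$ with the resolvent of $\hf$ already appears. Ku{\ss}maul \cite{kus26} recently shortened it to a comparison of graph norms and an application of Nelson's commutator theorem.

For the SRPF model with spin, Miyao and Spohn \cite{ms09} treated small coupling. K\"onenberg and Matte \cite[Lemma 2.2]{km14} treated its fiber Hamiltonians at arbitrary coupling, by the shortest earlier argument known to us. They represent the absolute values of the free and coupled Dirac operators by principal-value resolvent integrals, estimate the difference, and apply the Kato-Rellich theorem. With a confining potential, such a comparison would still leave the domain of $|p|+V$ to be determined. The proof in \cite{hh14} obtains essential self-adjointness from the path integral of \cite{hir14} and reduces the core in several stages. It then obtains closedness from bounds on $[T_m^{1/2},V]$ and $[T_m^{1/2},\hf]$, the latter by means of stochastic integrals.

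In our proof, self-adjointness and the domain are obtained together, and $V_1$ and $\hf$ are handled by the same computation. The two abstract ideas in Lemma \ref{abstract} are classical. Step 1 is a version of the fact that fractional powers of maximal accretive operators are accretive \cite{kat61}. Step 2 is a special case of Sohr's surjectivity criterion \cite{soh81}; see \cite{oka73} for a related condition. We prove both in full. Our contribution is the observation that together they remove the square root from the problem.

Section \ref{sec2} contains the whole proof of Theorem \ref{main}, and Section \ref{sec3} treats fixed total momentum. The two appendices prove the supplementary Propositions \ref{same} and \ref{noIR}.

\section{Self-adjointness}\label{sec2}
We begin with a criterion for $S+W$ whose hypothesis involves only $S^2$ and the bounded operator $W^{-1}$.

\begin{lem}\label{abstract}
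Let $S\geq0$ and $W\geq1$ be self-adjoint operators in a Hilbert space $\ms K$, and put $R=W^{-1}$. Suppose that
\begin{equation}\label{hyp}
\Re(S^2\Phi,R\Phi)\geq0,\qquad\Phi\in D(S^2).
\end{equation}
Then $S+W$ is self-adjoint on $D(S)\cap D(W)$, and on this domain
\begin{equation}\label{sep}
\|S\Psi\|^2+\|W\Psi\|^2\leq\|(S+W)\Psi\|^2.
\end{equation}
\end{lem}
\proof
{\bf (Step 1)} Let $\Phi\in D(S)$, $\Phi_t=e^{-tS}\Phi$ and $f(t)=(\Phi_t,R\Phi_t)$. The function $f$ is bounded and $C^1$ on $[0,\infty)$. For $t>0$ we have $\Phi_t\in D(S^2)$ and
$$f''(t)=2\Re(S^2\Phi_t,R\Phi_t)+2(S\Phi_t,RS\Phi_t)\geq0.$$
A bounded convex function on $[0,\infty)$ is nonincreasing. Hence $f'(0)\leq0$, that is,
\begin{equation}\label{acc}
\Re(S\Phi,R\Phi)\geq0,\qquad\Phi\in D(S).
\end{equation}

{\bf (Step 2)} Let $s>0$ and $G\in\ms K$. By \eqref{acc}, $\|(1+sRS)\Phi\|\geq\|\Phi\|$ on $D(S)$. Thus $(1+sRS)\Phi\mapsto(G,\Phi)$ is a well-defined linear functional of norm at most $\|G\|$ on the range of $1+sRS$. The Riesz lemma provides $F\in\ms K$ with $\|F\|\leq\|G\|$ and
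$$(F,\Phi)+s(RF,S\Phi)=(G,\Phi),\qquad\Phi\in D(S).$$
Since $S=S^*$, the vector $\Psi=RF$ lies in $D(S)\cap D(W)$ and solves $(sS+W)\Psi=G$. So the symmetric operator $sS+W\geq1$ maps $D(S)\cap D(W)$ bijectively onto $\ms K$. Its inverse is bounded and symmetric, and therefore $sS+W$ is self-adjoint.

The inequality $\|F\|\leq\|G\|$ now says that $\|W\Psi\|\leq\|(sS+W)\Psi\|$ for all $\Psi\in D(S)\cap D(W)$ and all $s>0$. Equivalently, $2\Re(S\Psi,W\Psi)\geq-s\|S\Psi\|^2$. Letting $s\downarrow0$ gives \eqref{sep}.
\qed

In the rest of this section we take
$$W=1+V_1+\hf,\qquad R=W^{-1}.$$
In the $n$-particle sector, $W$ is multiplication by $1+V_1(x)+\sum_{j=1}^n\omega(k_j)$. All terms are nonnegative, so $W\geq1$ is self-adjoint on $D(V_1)\cap D(\hf)$.

\begin{lem}\label{key}
There is $m\geq0$ such that $S=T_m$ satisfies \eqref{hyp}.
\end{lem}
\proof
Put
$$E_\mu=\int_\BR^\oplus\phi(i\omega g_{\mu,x})\,\dd x,\qquad K_\mu=(\partial_\mu V_1)R+R^{1/2}E_\mu R^{1/2}.$$
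The first term of $K_\mu$ is bounded because $V_1\in\lip$. The second is bounded by \eqref{F2}, because $\sqrt\omega\vp,\vp\in\LR$. Thus $K=(K_1,\dots,K_d)$ is a bounded operator from $\ms H$ to $\oplus^d\ms H$.

By the product rule, $R\ms Q\subset\ms Q$ and $[p_\mu,R]=i(\partial_\mu V_1)R^2$ on $\ms Q$. For fixed $x$, $V_1(x)$ is a number, so \eqref{F3} gives
$$[A_\mu,R]=R[\hf,A_\mu]R=-iRE_\mu R$$
on finite-particle vectors. By \eqref{F1} the two outer expressions agree on all of $\ms Q$. Hence
\begin{equation}\label{comm}
\Pi R\Phi=R\Pi\Phi+iR^{1/2}KR^{1/2}\Phi
\end{equation}
for $\Phi\in\ms Q$. Since $\ms Q$ is by definition a core of $\Pi$, it follows that $R$ preserves $D(\Pi)$ and that \eqref{comm} holds on $D(\Pi)$. For $\Phi\in D(\Pi^*\Pi)$ we obtain
\begin{align*}
\Re(\Pi^*\Pi\Phi,R\Phi)=\Re(\Pi\Phi,\Pi R\Phi)
&\geq\|R^{1/2}\Pi\Phi\|^2-\|K\|\,\|R^{1/2}\Pi\Phi\|\,\|R^{1/2}\Phi\|\\
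&\geq-\tfrac14\|K\|^2(\Phi,R\Phi).
\end{align*}
This is \eqref{hyp} with $m=\|K\|/2$.
\qed

The remaining two lemmas are routine. They identify the domain and a dense subspace of it.

\begin{lem}\label{domain}
If $\Psi\in D(\Pi)\cap D(A)$, then $\Psi\in D(|p|)$ and $p\Psi=\Pi\Psi+A\Psi$. Under \eqref{IR} we have $D(\Pi)\cap D(\hf)=D(|p|)\cap D(\hf)$.
\end{lem}
\proof
For $\Psi\in D(\Pi)\cap D(A)$ and $\Phi\in\ms Q$, symmetry gives $(p_\mu\Phi,\Psi)=(\Phi,\Pi_\mu\Psi+A_\mu\Psi)$. As $\ms Q$ is a core of $p_\mu$, the first claim follows. Together with \eqref{Abound} it gives the inclusion $\subset$. Conversely, let $\Psi\in D(|p|)\cap D(\hf)$. The vectors $\Psi_n=1_{[0,n]}(N)\Psi\in\ms Q$ converge to $\Psi$, and $(p-A)\Psi_n$ converges by \eqref{Abound}. So $\Psi\in D(\Pi)$.
\qed

\begin{lem}\label{dense}
If $\omega\in L^2_{\rm loc}(\BR)$, then $\Hfin$ is dense in $D(|p|)\cap D(W)$ for the norm $\|p\Psi\|+\|W\Psi\|$.
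\end{lem}
\proof
Let $\chi\in C_{\rm c}^\infty(\BR)$ equal $1$ near the origin and put $\chi_n(x)=\chi(x/n)$. Then $\chi_n\Psi\to\Psi$ in this norm, so we may assume that $\Psi$ has compact support in $x$. Fix $n$ with $\chi_n\Psi=\Psi$.

The measure $(1+\omega^2)\dd k$ is locally finite, so $C_{\rm c}^\infty(\BR)$ is a core of $\omega$. It is also a core of $|p|$. Cores pass to second quantizations and tensor sums \cite[Section VIII.10]{rs}, so there are $\Psi_j\in\Hfin$ converging to $\Psi$ in the graph norm of $|p|+\hf$. Since $V_1$ is bounded on the support of $\chi_n$, the vectors $\chi_n\Psi_j\in\Hfin$ converge to $\Psi$ in the required norm.
\qed

\noindent{\it Proof of Theorem \ref{main}:}\\
Since $D(|p|)\subset D(V_2)$, Lemma \ref{domain} gives $\ms D=D(|p|)\cap D(W)=D(\Pi)\cap D(W)$. By Lemmas \ref{abstract} and \ref{key}, $T_m+W$ is self-adjoint on $\ms D$. For $\Psi\in\ms D$ and any $\eps>0$, \eqref{Abound} and \eqref{sep} yield
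\begin{align*}
\|p\Psi\|\leq\|\Pi\Psi\|+\|A\Psi\|
&\leq\|T_m\Psi\|+\eps\|W\Psi\|+C_\eps\|\Psi\|\\
&\leq(1+\eps)\|(T_m+W)\Psi\|+C_\eps\|\Psi\|.
\end{align*}
By \eqref{rel}, $V_2$ is therefore bounded relative to $T_m+W$ with relative bound at most $a<1$. As $T_M-T_m-1$ is bounded, the Kato-Rellich theorem shows that
\begin{equation}\label{sum}
T_M+V+\hf=(T_m+W)+V_2+(T_M-T_m-1)
\end{equation}
is self-adjoint on $\ms D$. It thus coincides with its symmetric extension $H$. Finally $\|H\Psi\|\leq C(\|p\Psi\|+\|W\Psi\|)$ on $\ms D$, so the statement about $\Hfin$ follows from Lemma \ref{dense}.
\qed

\section{Translation invariant case}\label{sec3}
The same argument proves \cite[Theorem 3.5]{hh14}. Let $P\in\BR$ and let $\pf=\dd\Gamma(k)$ be the field momentum. Replacing $\ms H$, $p$, $A$, $V$ by $\ms F$, $P-\pf$, $A(0)$, $0$ in the definitions of $\ms Q$, $\Pi$, $T_M$ and $H$, we obtain the Hamiltonian with total momentum $P$,
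$$H(P)=\sqrt{(P-\pf-A(0))^2+M^2}\ \dot+\ \hf.$$
Appendix \ref{appA} applies without change after this replacement, so $H(P)$ is the operator defined in \cite{hh14}.

\begin{theorem}
Let $P\in\BR$ and $M\geq0$, and suppose \eqref{IR}. Then $H(P)$ is self-adjoint with domain $D(|\pf|)\cap D(\hf)$. If $\omega\in L^2_{\rm loc}(\BR)$, then $\Ffin$ is a core of $H(P)$.
\end{theorem}
\proof
The components of $P-\pf$ commute with $N$ and with $R=(1+\hf)^{-1}$, since all of these are multiplication operators. Hence the proofs of Lemmas \ref{key} and \ref{domain} remain valid. In place of Lemma \ref{dense}, note that $\Ffin$ is a core of $\dd\Gamma(|k|+\omega)$. This multiplication operator dominates $|\pf|+\hf$ pointwise, so $\Ffin$ is a core of $|\pf|+\hf$ as well. Now repeat the proof of Theorem \ref{main} with $V=0$.
\qed

\appendix
\section{Proof of Proposition \ref{same}}\label{appA}
We adapt the argument of \cite[Lemma 3]{kus26}, which goes back to \cite{kms13}, with $N$ in place of $\hf$. It uses Nelson's commutator theorem \cite[Theorem X.37]{rs}: a symmetric operator $L$, defined on a core of a self-adjoint operator $Y\geq1$, is essentially self-adjoint if $\|L\Psi\|\leq C\|Y\Psi\|$ and $|\Im(L\Psi,Y\Psi)|\leq C(\Psi,Y\Psi)$ on that core.

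For $\Phi,\Psi\in\ms Q$ we have $(p\Phi,A\Psi)=(A\Phi,p\Psi)$. For compactly supported $\vp$ this follows from $k\cdot e^r(k)=0$, and the general case follows by approximation using \eqref{F1}. Hence the operator $L=p^2-2A\cdot p+A^2$ on $D(p^2)\cap D(N)$ is a restriction of $\Pi^*\Pi$. For $\kappa\geq1$,
\begin{align*}
\|(L-p^2)\Psi\|&\leq C\||p|(N+1)^{1/2}\Psi\|+C\|(N+1)\Psi\|\\
&\leq2C\kappa^{-1/2}\|(p^2+\kappa(N+1))\Psi\|.
\end{align*}
For large $\kappa$, the Kato-Rellich theorem shows that $Y=L+\kappa(N+1)\geq1$ is self-adjoint, with graph norm equivalent to that of $p^2+N$. In particular $L$ is $Y$-bounded and $\ms E$ is a core of $Y$. Since $[N,\phi(g)]=-i\phi(ig)$, we have for $\Psi\in\ms E$
$$|\Im(L\Psi,Y\Psi)|=\kappa|\Im(\Pi\Psi,[N,A]\Psi)|\leq C\|\Pi\Psi\|\,\|(N+1)^{1/2}\Psi\|\leq C(\Psi,Y\Psi).$$
Thus $L$ is essentially self-adjoint on $\ms E$, and its closure is $\Pi^*\Pi$.
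\qed

\section{Proof of Proposition \ref{noIR}}\label{appB}
{\it Proof of (1):}
Lemmas \ref{abstract} and \ref{key} do not use \eqref{IR}. So $T_m+W$ is self-adjoint on $D(\Pi)\cap D(W)$ and satisfies \eqref{sep}. Only $V_2$ and the core need a different treatment.

{\bf (Step 1)} For $V_2$ we use the diamagnetic inequality, derived by Kato's method; compare \cite[Section X.4]{rs}. Write $|\Phi|(x)$ for the norm of $\Phi(x)$. Let $\Phi\in\ms E$ and $\rho=(|\Phi|^2+\eps^2)^{1/2}$. As $A_\mu(x)$ is symmetric, $\rho\nabla\rho=\Re(\Phi,i\Pi\Phi)_{\ms F}$, and so $|\nabla\rho|\leq|\Pi\Phi|$. For a Schwartz function $u\geq0$ we have $u\Phi/\rho\in\ms Q$ and
$$\Re(u\Phi/\rho,T_0^2\Phi)=\int\Big(\nabla u\cdot\nabla\rho+\frac u\rho\big(|\Pi\Phi|^2-|\nabla\rho|^2\big)\Big)\dd x\geq\int\rho\,p^2u\,\dd x.$$
Letting $\eps\downarrow0$, we get $((p^2+t)u,|\Phi|)\leq(u,|(T_0^2+t)\Phi|)$ for $t>0$. Take $u=(p^2+t)^{-1}v$ with an arbitrary Schwartz function $v\geq0$. Since $(T_0^2+t)\ms E$ is dense by Proposition \ref{same},
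$$|(T_0^2+t)^{-1}\Psi|\leq(p^2+t)^{-1}|\Psi|,\qquad\Psi\in\ms H.$$
For $\lambda>0$, the formula
$$\frac1{\sqrt z+\lambda}=\frac1\pi\int_0^\infty\frac{\sqrt t\,\dd t}{(t+\lambda^2)(z+t)},\qquad z\geq0,$$
turns this into $|(T_0+\lambda)^{-1}\Psi|\leq(|p|+\lambda)^{-1}|\Psi|$. Hence $\|V_2(T_0+\lambda)^{-1}\|\leq a+b/\lambda<1$ for large $\lambda$. By \eqref{sep}, \eqref{sum} and the Kato-Rellich theorem, $H$ is self-adjoint on $D(\Pi)\cap D(W)=D(\Pi)\cap D(V)\cap D(\hf)$. Its graph norm is dominated by $\|\Pi\Psi\|+\|W\Psi\|$.

{\bf (Step 2)} The operator $J_n=n(n+N)^{-1}$ preserves $\ms Q$ and commutes with $p$ and $W$. By \eqref{F1}, the commutator
$$[A,J_n]=n(n+N)^{-1}[N,A](n+N)^{-1}$$
has norm $O(n^{-1/2})$. So for $\Psi\in D(H)$ we have $J_n\Psi\in D(H)$, and $J_n\Psi\to\Psi$ in the graph norm of $H$. Moreover $J_n\Psi\in D(N)\subset D(A)$, whence $J_n\Psi\in D(|p|)$ by Lemma \ref{domain}. Lemma \ref{dense}, with $\omega+1$ in place of $\omega$, approximates $J_n\Psi$ by vectors of $\Hfin$ in the norm $\|p\Phi\|+\|(W+N)\Phi\|$. By \eqref{F1} this norm dominates the graph norm of $H$.
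\qed

\noindent{\it Proof of (2):}
Fix a normalized $u\in C_{\rm c}^\infty(\BR)$ supported in $|x|\leq1$. By (1), $u\otimes\psi\in D(\Pi)$ for all $\psi\in D(\hf)$, and the closed graph theorem gives $\|\Pi(u\otimes\psi)\|\leq C\|(\hf+1)\psi\|$. For normalized $\psi\in D(\hf)\cap D(N)$ it follows that
\begin{equation}\label{cg}
\int|u(x)|^2(\psi,A_\mu(x)\psi)\,\dd x\leq C'\|(\hf+1)\psi\|.
\end{equation}
Let $0<\delta<1$, $g=1_{\{\delta\leq|k|\leq1\}}g_{\mu,0}$ and $s=\|g/\sqrt\omega\|$. If $s>0$, put $h=g/(s\omega)$ and take the coherent vector $\psi=e^{-\|h\|^2/2}e^{a^\dagger(h)}\Omega$. Then
$$\|\hf\psi\|^2=\|\sqrt\omega h\|^4+\|\omega h\|^2\leq2,$$
whereas for $|x|\leq1$,
$$(\psi,A_\mu(x)\psi)=\sqrt2\Re(g_{\mu,x},h)\geq\sqrt2\,s\cos1.$$
By \eqref{cg}, $s$ stays bounded as $\delta\downarrow0$. Summing $s^2$ over $\mu$ shows that $\vp/\omega$ is square integrable on $|k|\leq1$. On $|k|\geq1$ it is square integrable by Assumption \ref{a1}.
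\qed

\end{document}
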